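# A short proof of the Bateman–Pomerance–Vaughan conjecture on cyclotomic coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A(n)$ be the largest absolute value of a coefficient of the cyclotomic polynomial $\Phi_n$. Borsányi deduced from Maynard's theorem on bounded gaps between primes that $A(n)\gg_k n^{2^{k-1}/k-1}$ for infinitely many $n$ with $k$ prime factors. We give a proof of a few lines from the same input, with an explicit constant. Separately, we prove a partial converse: for $k\ge7$, clusters of primes of diameter $o(\sqrt{p_1})$ give this order of magnitude only if their diameters are bounded.

## 1. Introduction

Throughout, $n=p_1\cdots p_k$, where $p_1<\dots<p_k$ are odd primes. Bateman, Pomerance and Vaughan [1] proved that

$$A(n)\le\prod_{j=1}^{k-2}p_j^{\,2^{k-1-j}-1}\le n^{2^{k-1}/k-1}. \tag{1}$$

They conjectured the following theorem, which Borsányi [2] proved in 2024.

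**Theorem 1.** *For every $k\ge1$ there is $d_k>0$ such that*

$$A(n)\ge d_k\,n^{2^{k-1}/k-1}$$

*for infinitely many $n$ that are products of $k$ distinct odd primes.*

Our proof uses one result about primes, in the same form as [2].

**Maynard's theorem** [6, Theorem 1.1]. *For every $k$ there is $L$ such that infinitely many $k$-tuples of primes satisfy $p_1<\dots<p_k\le p_1+L$.*

### Previous work

Lemma 5 of [1] says that $nA(n)\ge r^{2^{k-1}}$ if every $p_j\equiv 2r\pm1\pmod{4r}$. This gives Theorem 1 up to a power of $\log n$, and in full under the prime $k$-tuples conjecture. It is of no use for bounded clusters when $k\ge3$, because any three integers in these classes span an interval of length at least $4r$.

Bzdęga improved the first inequality in (1) by a constant factor [3], and showed that it has the right order when the primes grow rapidly [5]. He also proved the analogue of Theorem 1 for inclusion-exclusion polynomials, using the integers $(4j-2)r+1$ in place of primes [4].

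The only proof of Theorem 1 that I know in the literature is Borsányi's. It evaluates $\Phi_n$ at a root of unity of order $p_1\cdots p_{k-1}$, whose exponent is a specially constructed polynomial in $p_1$ and $p_2$. It then estimates four families of sine factors by polynomial division, in two cases modulo 4.

One could also assemble a proof from [1, Lemma 5], the linear forms of [4], and the extension of Maynard's theorem to forms with different leading coefficients [7, Theorem 3.4]. That route needs a stronger theorem about primes, an admissibility check, and the proof of the lemma.

### What is new

Section 2 is the entire proof of Theorem 1. It rests on one observation: if $N$ is even and $\zeta^N=-1$, then subtracting $N$ from one factor of an odd exponent only changes the sign of that power of $\zeta$.

The idea of choosing a point whose powers $z^d$ lie near $1$ or $-1$ according to $\mu(n/d)$ comes from [1]. The observation removes the congruence conditions imposed there, and gives an inequality valid for every odd squarefree $n>1$. All divisors are treated at once, with no auxiliary polynomials, limits or residue cases.

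Section 3 is not needed for Theorem 1. It shows that bounded gaps cannot be replaced by the longer clusters that elementary prime counting supplies. As far as I know, its results are also new.

## 2. The proof

**Proposition.** *Put $N=p_1-1$ and $H=\prod_{p\mid n}(p-N)$. Then*

$$nA(n)\ge\Big(\frac{N}{\pi H}\Big)^{2^{k-1}}.$$

*Proof.* Put $\delta=\pi H/N$. We may assume $\delta<1$, since otherwise the claim is trivial. Let $\zeta=e^{\pi i/N}$, and for $d\mid n$ let $h_d=\prod_{p\mid d}(p-N)$. As $1\le h_d\le H$,

$$0<|1-\zeta^{h_d}|\le\delta,\qquad |1+\zeta^{h_d}|\ge2-\delta>1.$$

Replace the primes $p$ in the product $d$ by $p-N$, one at a time. All factors remain odd, so each step changes the product by an odd multiple of $N$. Since $\zeta^N=-1$, we get $\zeta^d=\mu(d)\zeta^{h_d}$.

Take $z=-\mu(n)\zeta$. As $d$ is odd, $z^d=-\mu(n/d)\zeta^{h_d}$. The polynomial $\Phi_n$ has at most $n$ coefficients, and $\mu(n/d)=-1$ for exactly $2^{k-1}$ divisors $d$. Hence

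$$nA(n)\ge|\Phi_n(z)|=\prod_{d\mid n}|1-z^d|^{\mu(n/d)}
=\frac{\prod_{\mu(n/d)=1}|1+\zeta^{h_d}|}{\prod_{\mu(n/d)=-1}|1-\zeta^{h_d}|}\ge\delta^{-2^{k-1}}.\qquad\blacksquare$$

*Proof of Theorem 1.* Take any of the infinitely many tuples in Maynard's theorem with $p_1>L+2$. Then $H\le(L+1)^{k-1}$ and $n^{1/k}\le p_k\le 2N$. The Proposition gives the theorem with

$$d_k=\big(2\pi(L+1)^{k-1}\big)^{-2^{k-1}}.\qquad\blacksquare$$

## 3. Complement: why bounded gaps are needed

Fix $k\ge7$ and $\kappa>0$. Call $n=p_1\cdots p_k$ *extremal* if $A(n)\ge\kappa\, n^{2^{k-1}/k-1}$. Implied constants in this section may depend on $k$ and $\kappa$.

**Theorem 2.**

(a) *There is $C=C(k,\kappa)$ such that any two prime factors $q,r$ of an extremal $n$ satisfy $|q-r|\le C$ or $|q-r|\ge\sqrt{p_1}/C$.*

(b) *For every $\varepsilon>0$, the number of extremal $n\le X$ is $O_\varepsilon(X^{1/k+\varepsilon})$. If $\kappa$ is small enough in terms of $k$, this number is $X^{1/k+o(1)}$.*

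By (a), any proof of Theorem 1 for all $k$ that uses primes with $p_k-p_1=o(\sqrt{p_1})$ also proves Maynard's theorem. We do not rule out a proof using widely spaced primes, but (b) shows that the available tuples are very sparse.

*Proof.* Let $n$ be extremal and put $P=p_1$.

**Step 1: the primes have comparable size.** Let $e_j$ be the exponent of $p_j$ in the middle term of (1), with $e_{k-1}=e_k=0$. The $e_j$ are non-increasing, their mean is $2^{k-1}/k-1$, and $e_1\ge1$. Therefore

$$\kappa^k\le\prod_j p_j^{\,ke_j-(e_1+\dots+e_k)}=\prod_{i<j}(p_i/p_j)^{e_i-e_j}\le p_1/p_k .$$

So every $p_j\asymp P$. After discarding finitely many $n$, we may assume that $P$ is large.

**Step 2: a large value on the unit circle.** For a polynomial $f$, let $S(f)$ be the sum of the absolute values of its coefficients, and let $M(f)=\max_{|z|=1}|f(z)|\le S(f)$. Put $\Psi_m(z)=(z^m-1)/\Phi_m(z)$.

For $m>1$ and a prime $p\nmid m$, the identity $\Phi_{mp}(z)=\Phi_m(z^p)/\Phi_m(z)$ gives the standard recursions

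$$\Psi_{mp}(z)=\Phi_m(z)\Psi_m(z^p),\qquad
\Phi_{mp}(z)=G(z)\Psi_m(z),\quad\text{where } G(z)=\frac{\Phi_m(z^p)}{z^m-1}. \tag{2}$$

The exponents $pj$ with $0\le j\le\varphi(m)$ are distinct modulo $m$. So the coefficients of the power series $G$ have absolute value at most $A(m)$. It follows that

$$A(mp)\le A(m)\,S(\Psi_m), \tag{3}$$

$$S(\Psi_{mp})\le S(\Phi_m)\,S(\Psi_m), \tag{4}$$

$$S(\Phi_{mp})\le mp\,A(m)\,M(\Psi_m). \tag{5}$$

Here (3) and (4) are immediate from (2). For (5), let $G_0$ be the part of $G$ of degree less than $mp$. Then $\Phi_{mp}$ is the part of $G_0\Psi_m$ of degree less than $mp$. By Parseval's identity, its coefficient vector has $\ell^2$-norm at most $\sqrt{mp}\,A(m)M(\Psi_m)$, and Cauchy–Schwarz gives (5).

For $m\mid n$ with $j\ge1$ prime factors, induction using (3), (4) and $S(\Phi_m)\le mA(m)$ gives

$$A(m)\ll P^{2^{j-1}-j},\qquad S(\Phi_m)\ll P^{2^{j-1}},\qquad S(\Psi_m)\ll P^{2^{j-1}-1}. \tag{6}$$

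Now take any chain $m_4\mid m_5\mid m_6\mid m_7\mid n$ in which $m_j$ has $j$ prime factors. We have $A(n)\gg P^{2^{k-1}-k}$. Removing primes one at a time with (3) and (6) gives $A(m_7)\gg P^{57}$. Then (3), (4) and (5), each combined with (6), give in turn

$$S(\Psi_{m_6})\gg P^{31},\qquad S(\Phi_{m_5})\gg P^{16},\qquad M(\Psi_{m_4})\gg P^{7}.$$

**Step 3: the position of the maximum.** Let $p,q,r,s$ be any four distinct prime factors of $n$. By Step 2 there is $z=e^{2\pi ix}$, with $|x|\le\frac12$, such that $|\Psi_{pqrs}(z)|\gg P^7$. By (2),

$$\Psi_{pqrs}(z)=(z^{qrs}-1)\,\Phi_p(z^{rs})\,\Phi_{pq}(z^s)\,\Phi_{pqr}(z).$$

By (6), the four factors are $O(1)$, $O(P)$, $O(P^2)$ and $O(P^4)$. Each therefore has exactly that order. This holds for every ordering of $p,q,r,s$, with the same $z$.

Let $\|\cdot\|$ denote distance to the nearest integer, so that $|1-z^d|\asymp\|dx\|$. Expand the four factors by the Möbius product formula and read them from left to right. For every ordering we obtain, successively,

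$$\|qrsx\|\asymp1,\qquad \|rsx\|\asymp P^{-1},\qquad \|sx\|\asymp1,\qquad |x|\asymp P^{-1}. \tag{7}$$

**Step 4: a linear relation.** Let $\mathbf p=(p,q,r)$, and let $\mathbf t$ be the integer vector nearest to $sx\,\mathbf p$. By (7), $\mathbf t-sx\,\mathbf p=O(1/P)$. So the integer vector $(a,b,c)=\mathbf p\times\mathbf t$ is $O(1)$.

This vector is nonzero. Otherwise $\mathbf t$ would be an integer multiple of the primitive vector $\mathbf p$, giving $\|sx\|\ll P^{-2}$, contrary to (7). Thus

$$ap+bq+cr=0,\qquad a,b,c=O(1),\qquad abc\ne0. \tag{8}$$

The last assertion holds because two distinct large primes satisfy no nontrivial homogeneous linear relation with bounded integer coefficients.

**Step 5: a quadratic relation.** Let $u,v,w$ be the integers nearest to $qrx$, $prx$, $pqx$, respectively. By (7) they are $O(P)$, and the rounding errors are $O(1/P)$. Hence the integers

$$\alpha=qv-pu,\qquad\beta=rw-pu,\qquad g=avw+buw+cuv$$

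are all $O(1)$. For $g$ we use that $g=pqrx^2(ap+bq+cr)+O(1)$.

If $\alpha=0$, then $q\mid u$, so $\|rx\|\ll P^{-2}$, contrary to (7). Thus $\alpha\ne0$, and likewise $\beta\ne0$.

Put $D=b\alpha q+c\beta r$. Expanding and using (8),

$$gqr=a(pu+\alpha)(pu+\beta)+bqu(pu+\beta)+cru(pu+\alpha)=a\alpha\beta-uD. \tag{9}$$

Multiply by $c\beta$ and substitute $c\beta r=D-b\alpha q$. This gives

$$D\,(gq+c\beta u)=\alpha\,(bgq^2+ac\beta^2). \tag{10}$$

The right side is nonzero. This is clear if $g=0$, and for $g\neq0$ it holds because $q$ is large.

**Proof of (a).** Put $h=r-q$. We may suppose that $0<|h|\le\sqrt P$. Write $D=\lambda q+c\beta h$, where $\lambda=b\alpha+c\beta=O(1)$.

If $\lambda=0$, then $uD\ll P^{3/2}$, so (9) forces $g=0$. Then $uc\beta h=a\alpha\beta\ne0$, and $h=O(1)$.

If $\lambda\ne0$, then $|D|\gg P$. Multiply (10) by $\lambda^2$ and use $\lambda q\equiv-c\beta h\pmod D$ to obtain

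$$D\mid c\alpha\beta^2\,(bcgh^2+a\lambda^2).$$

If the bracket is nonzero, then $h^2\gg P$. If it is zero, then $h^2$ divides $a\lambda^2\neq0$, so $h=O(1)$.

**Proof of (b).** Take $q=p_1$ and $r=p_2$. There are at most $X^{1/k}$ choices for $q$, and $O(1)$ choices for $a,b,c,\alpha,\beta,g$. By (10) and the divisor bound, there are then $O_\varepsilon(X^\varepsilon)$ choices for $D$, and $D$ determines $r$. By (8), each remaining prime factor has $O(1)$ possible values. This proves the upper bound.

For the lower bound we use [7, Theorem 3.2]: there are $\gg Y\exp(-\sqrt{\log Y})$ integers $t\in[Y,2Y]$ for which $(t,t+L]$ contains $\gg\log L$ primes, with absolute implied constants. Fix an integer $L$ so large that these intervals contain at least $k$ primes, and take $Y=X^{1/k}/3$.

By Section 2, for small $\kappa$ and large $X$, each such interval yields an extremal $n\le X$. Each $n$ arises from at most $L$ values of $t$, so there are at least $X^{1/k-o(1)}$ of them. $\blacksquare$
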